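\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbb}
\newcommand{\sD}{\mc{D}}
\newcommand{\sE}{\mc{E}}
\newcommand{\sF}{\mc{F}}
\newcommand{\sG}{\mc{G}}
\newcommand{\sL}{\mc{L}}
\newcommand{\sM}{\mc{M}}
\newcommand{\sO}{\mc{O}}
\newcommand{\sP}{\mc{P}}
\newcommand{\sQ}{\mc{Q}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\coH}{\operatorname{H}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\sHom}{\mc{H}om}
\newcommand{\sExt}{\mc{E}xt}
\newcommand{\sTor}{\mc{T}or}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\Proj}{\operatorname{-Proj}}
\newcommand{\rProj}{\operatorname{Proj-}}
\newcommand{\rQgr}{\operatorname{Qgr-}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
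\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Prescribed $\chi$ conditions and tensor powers]{Noetherian Graded Domains with Prescribed $\chi$ Conditions and Tensor Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{noetherian graded ring, noncommutative projective geometry, tensor product, Azumaya algebra}
\subjclass[2020]{Primary 16W50, Secondary 14A22, 16P40}

\begin{abstract}
We construct noetherian connected graded domains, generated in degree $1$, from lattices over Azumaya algebras on abelian varieties. For any $a,b\geq 1$, there is such a domain whose $\chi$ conditions first fail at $\chi_a$ on the left and at $\chi_b$ on the right. For any $l,r\in\{1,2,\dots,\infty\}$, there is one whose $m$th tensor power is left noetherian exactly when $m\leq l$ and right noetherian exactly when $m\leq r$. Rogalski's theorem on idealizer rings is recovered as an extreme case.
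\end{abstract}
\maketitle

\section{Introduction}

Rogalski \cite{Ro2} showed that the two sides of a noetherian graded ring can differ in their homological properties and in their behavior under tensor products. In his examples, the bad side fails at the first opportunity: $\chi_1$ does not hold, and the tensor square is not noetherian. The aim of this paper is to show that each of these failures can be postponed to any chosen stage, independently on the left and on the right.

Throughout, $k$ is an algebraically closed field which is not algebraic over a finite field, and tensor products of algebras are taken over $k$.

\begin{theorem}\label{main}
Let $d\geq 2$ and $a,b\geq 1$ be integers with $a+b\leq d+1$. There is a finitely presented noetherian connected graded domain $T$, generated in degree $1$ and of GK-dimension $d+1$, with the following properties.
\begin{enumerate}
\item On the left, $T$ satisfies $\chi_{a-1}$ but not $\chi_a$. On the right, it satisfies $\chi_{b-1}$ but not $\chi_b$.
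\item For all $m,n\geq 0$, the ring $T^{\otimes m}\otimes (T^{op})^{\otimes n}$ is
\begin{align*}
\text{left noetherian} &\iff m(d-a)+n(d-b)<d,\\
\text{right noetherian} &\iff m(d-b)+n(d-a)<d.
\end{align*}
\item If $a=d$, then $T$ is universally left noetherian. If $a<d$, then $T$ is not strongly left noetherian. The same holds on the right with $b$ in place of $a$.
\item The categories underlying $T\Proj$ and $\rProj T$ are equivalent. If $a\neq b$, no equivalence matches their distinguished objects.
\end{enumerate}
\end{theorem}

The case $(a,b)=(d,1)$ gives every assertion of \cite[Theorem 1.1]{Ro2}, now for a ring generated in degree $1$. We next recall the terminology and compare the other cases with earlier work.

An $\mb{N}$-graded algebra $A$ is \emph{connected} if $A_0=k$. If it is also noetherian, it satisfies \emph{right $\chi_i$} when $\Ext^j_A(k,N)$ is finite dimensional for all $j\leq i$ and all finitely generated graded right modules $N$. These conditions are due to Artin and Zhang \cite{AZ}, and $\chi_0$ is automatic. Say that $A$ has \emph{type} $(a,b)$ if it behaves as in Theorem~\ref{main}(1). The rings of Stafford and Zhang \cite{SZ} have type $(1,1)$, and the na\"ive blowups of \cite{Ro1,KRS} have type $(2,2)$. Rogalski's idealizers have type $(d,1)$. Sierra's geometric idealizers \cite{Si1}, which are the closest generalization of \cite{Ro2}, also fail $\chi_1$ on one side. Her ADC rings \cite{Si2} fail $\chi_2$ on both sides unless they are twisted homogeneous coordinate rings. We know of no earlier noetherian connected graded ring which satisfies $\chi_2$ on both sides without satisfying every $\chi_i$. Theorem~\ref{main} shows that all types $(a,b)$ occur.

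An algebra $A$ is \emph{universally right noetherian} if $A\otimes B$ is right noetherian for all right noetherian $B$. It is \emph{strongly right noetherian} if this holds for commutative noetherian $B$ \cite{ASZ}. The idealizers of \cite{Ro2}, and those of \cite{Si1} that are noetherian but not strongly noetherian, already have a non-noetherian tensor square. By contrast, take $d=3$ and $a=b=2$ above. Then $T\otimes T$ and $T\otimes T^{op}$ are noetherian, while $T\otimes T\otimes T$ is noetherian on neither side. To our knowledge this phenomenon is new.

Much more is possible if the $\chi$ conditions are not prescribed. Call $P\subseteq\mb{N}^q$ \emph{admissible} if it is defined by a finite, possibly empty, set of inequalities $\sum_i w_im_i<e$ with integers $0\leq w_i<e$.

\begin{theorem}\label{patterns}
Let $P,P'\subseteq\mb{N}^q$ be admissible. There are finitely presented noetherian connected graded domains $A_1,\dots,A_q$, generated in degree $1$, such that $A_1^{\otimes m_1}\otimes\dots\otimes A_q^{\otimes m_q}$ is right noetherian if and only if $(m_i)\in P$, and left noetherian if and only if $(m_i)\in P'$.

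In particular, for any $l,r\in\{1,2,\dots,\infty\}$ there is such a domain $A$ with $A^{\otimes m}$ left noetherian exactly for $m\leq l$ and right noetherian exactly for $m\leq r$.
\end{theorem}

Since $A^{\otimes m}$ is a factor ring of $A^{\otimes(m+1)}$, the last statement exhausts the possibilities for the tensor powers of a noetherian connected graded algebra.

For part (4) of Theorem~\ref{main}, recall that $\rQgr A$ is the category of graded right $A$-modules modulo direct limits of finite-dimensional ones. With $\pi$ the quotient functor, one sets $\rProj A=(\rQgr A,\pi A)$ and calls $\pi A$ the \emph{distinguished object}. The left-sided version is $A\Proj$.

Our rings are built from an Azumaya algebra $\sD$ on an abelian variety, a translation, a right $\sD$-module $\sE$, and a left $\sD$-module $\sF$. The integers $a$ and $b$ are the depths of $\sE$ and $\sF$ at the origin. In the commutative setting a domain requires sheaves of rank one, and on a smooth variety a torsion-free sheaf of rank one has depth $1$ at any isolated non-free point. A module of rank one over $\sD$ can have any positive depth, and it still yields a domain if $\sD$ is generically a division ring.

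The construction is an Azumaya version of a special case of the ADC rings of \cite{Si2}. Twisted rings with noncommutative coefficients appear in \cite{VdB,Ch}, and the passage between modules and sheaves follows the method of Artin and Van den Bergh \cite{AV}. The use of critically dense orbits comes from \cite{Ro1,Ro2}. The bound in Theorem~\ref{main}(2) reflects Auslander's results on torsion in tensor products over regular local rings \cite{Au}.

\section{Section rings of pairs of lattices}

An infinite subset of a variety is \emph{critically dense} if it meets every proper closed subset in a finite set. A coherent module over an Azumaya algebra is locally projective if and only if it is locally free over the structure sheaf, so projective dimensions over the two agree. Depths and associated points are always taken over the structure sheaf.

\begin{hypothesis}\label{hyp}
Let $X$ be an abelian variety of dimension $d\geq 2$ with function field $K$, and let $\sL\subseteq K$ be an ample invertible sheaf. Let $\sigma$ be translation by a point $s$ such that $\mb{Z}s$ is critically dense, and put $c_n=-ns$. Let $\sD$ be an Azumaya algebra on $X$ whose generic fiber $D$ is a division ring. Let $\phi$ be an automorphism of $D$ extending $\sigma^*$ on $K$. For an $\sO_X$-submodule $\sG$ of the constant sheaf $D$, write $\phi(\sG)\cong\sigma^*\sG$ for the subsheaf $V\mapsto\phi(\sG(\sigma V))$. Assume that $\phi(\sD)=\sD$.

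Finally, let $\sE\subseteq D$ be a coherent right $\sD$-submodule and $\sF\subseteq D$ a coherent left $\sD$-submodule. Assume that both are locally projective on $X\setminus\{0\}$ and that $\sF\sE=\sD$.
\end{hypothesis}

We write $\depth\sF$ and $\pd\sF$ for the invariants of the stalk at $0$, and similarly for $\sE$. Thus $\pd\sF=d-\depth\sF\leq d-1$. We call $(\sE,\sF)$ a \emph{dual pair} if multiplication identifies $\sF$ with $\sE^*=\sHom_{\sD}(\sE,\sD)$ on $X\setminus\{0\}$. This condition is symmetric in $\sE$ and $\sF$.

For $n\in\mb{Z}$, define $\sL_n$ by $\sL_0=\sO_X$ and $\sL_{n+1}=\sL_n\phi^n(\sL)$, and set
\[
\sE_n=\phi^n(\sE)\sL_n^{-1},\qquad \sF_n=\phi^n(\sF)\sL_n.
\]
These modules are locally projective away from $c_n$. We have $\sF_n\sE_n=\sD$ and $\phi^i(\sE\sF_n)=\sE_i\sF_{i+n}$. If $i\neq j$, then at every point one of $\sE_i$ and $\sF_j$ is projective, so $\sE_i\otimes_{\sD}\sF_j=\sE_i\sF_j$. Our object of study is the connected graded domain
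\[
T=k\oplus\bigoplus_{n\geq 1}\coH^0(X,\sE\sF_n)\,t^n\ \subseteq\ D[t;\phi],
\]
where $tx=\phi(x)t$. We usually suppress $t$, and we write $p(T)=\pd\sF$.

\begin{lemma}\label{symmetry}
Assume Hypothesis~\ref{hyp}.
\begin{enumerate}
\item The Veronese ring $T^{(r)}$ arises from the data obtained by replacing $(s,\phi,\sL)$ with $(rs,\phi^r,\sL_r)$.
\item $T^{op}$ arises from $(-s,\sD^{op},\phi^{-1},\phi^{-1}(\sL))$, with the roles of $\sE$ and $\sF$ exchanged.
\item For $n\geq 1$, the sheaf $\sE\sF_n$ is locally free away from $\{0,c_n\}$ and has projective dimension $p(T)$ at $c_n$.
\item For fixed $e$ and $n\gg0$, the sheaf $\sF_n\otimes\sL^{-e}$ is globally generated and has no higher cohomology.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) is immediate. For (2), use the anti-isomorphism $D[t;\phi]\to D^{op}[t;\phi^{-1}]$ given by $t^nx\mapsto xt^n$. For (3), the stalks of $\sE$ away from $0$ are projective, and they are generators because $\sF\sE=\sD$.

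For (4), we use Fujita's theorem \cite{Fu}: given a coherent sheaf $\sG$, there is $n_0$ such that $\sG\otimes\sL^n\otimes\mc{N}$ has no higher cohomology for all $n\geq n_0$ and all nef invertible sheaves $\mc{N}$. Translations preserve numerical classes. Hence the pullback of $\sF_n\otimes\sL^{-e}$ by $\sigma^{-n}$ is the twist of $\sF$ by an invertible sheaf numerically equivalent to $\sL^{n-e}$. This gives the vanishing for every $e$, and global generation follows by Castelnuovo--Mumford regularity.
\end{proof}

\section{The noetherian property}\label{sec noeth}

It is efficient to treat tensor products from the start. Let $T_1,\dots,T_m$ arise from data satisfying Hypothesis~\ref{hyp} on varieties $X_i$ of dimensions $d_i$. We mark the $i$th set of data with a superscript $(i)$. Put $p_i=p(T_i)$ and $R=T_1\otimes\dots\otimes T_m$, and let $B$ be a right noetherian $k$-algebra.

\begin{hypothesis}\label{small}
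One of the following holds.
\begin{enumerate}
\item[(i)] $B=k$, and $\sum_{j:\,d_j\leq d_i}p_j<d_i$ for every $i$ with $p_i>0$.
\item[(ii)] $m=1$ and $p_1=0$.
\end{enumerate}
\end{hypothesis}

Note that (i) always holds if $m=1$ and $B=k$.

Let $Y=\prod X_i$, with projections $\mathrm{pr}_i$. In this section $\sD$, $\sL$, $\sE_{\bn}$ and $\sF_{\bn}$, for $\bn\in\mb{Z}^m$, denote the external tensor products on $Y$ of the corresponding sheaves on the factors. Inequalities between vectors are meant in every coordinate; in particular, $\bn\gg0$ means that all $n_i$ are large. The ring $R$ is $\mb{N}^m$-graded, and the K\"unneth formula gives
\[
\coH^0(Y,\sE_{\bn'}\otimes_{\sD}\sF_{\bn})=\phi^{\bn'}(R_{\bn-\bn'})\qquad(\bn>\bn').
\]

Let $\mc{C}$ be the category of quasi-coherent, locally finitely generated right $\sD\otimes_kB$-modules on $Y$. Its objects are noetherian by the Hilbert basis theorem. Each is therefore generated by a coherent $\sO_Y$-submodule, and so is a quotient of a finite sum of objects $\sD\otimes\sL^{-e}\otimes_kB$. Each also has only finitely many associated points. Indeed, on an affine open set, the elements killed by a maximal associated prime $\mathfrak p$ form a nonzero submodule whose only associated prime is $\mathfrak p$, and noetherian induction applies.

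The next lemma is where depth enters.

\begin{lemma}\label{key}
Assume Hypothesis~\ref{small}, and let $\sM\in\mc{C}$. The following hold for $\bn\gg0$.
\begin{enumerate}
\item $\sTor_j^{\sD}(\sM,\sF_{\bn})=0$ for all $j>0$.
\item The map $\epsilon:\sM\otimes_{\sD}\sF_{\bn}\to\sHom_{\sD}(\sE_{\bn},\sM)$ given by $\epsilon(x\otimes f)(g)=x(fg)$ is injective.
\item $\sM\otimes_{\sD}\sF_{\bn}$ is globally generated and has no higher cohomology.
\end{enumerate}
\end{lemma}
\begin{proof}
We first prove (1), together with the inclusion $\Ass(\sM\otimes_{\sD}\sF_{\bn})\subseteq\Ass\sM$. Both assertions are clear at points where $\sF_{\bn}$ is projective, which settles case (ii).

In case (i), $\sM$ is coherent. By generic flatness it is flat over a dense open subset $V_i$ of each $X_i$. By critical density, $c^{(i)}_{n_i}\in V_i$ for all $i$ once $\bn\gg0$. Let $y$ be a point of the support of $\sM$, not necessarily closed, at which $\sF_{\bn}$ is not projective. Put
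\[
J=\{i\mid \mathrm{pr}_i(y)=c^{(i)}_{n_i}\},\qquad u=\sum_{i\in J}p_i.
\]
Taking external products of resolutions, we obtain a projective resolution $P_\bullet$ of $(\sF_{\bn})_y$ of length $u$. In particular $u>0$. Among the $i\in J$ with $p_i>0$, choose one with $d_i$ largest. Then $u<d_i$ by hypothesis. By flatness, a regular system of parameters at $c^{(i)}_{n_i}$ is a regular sequence on $\sM_y$. Thus $\depth\sM_y\geq d_i>u$. The terms of the complex $\sM_y\otimes_{\sD_y}P_\bullet$ are summands of finite sums of copies of $\sM_y$, so they also have depth greater than $u$.

The acyclicity lemma \cite[Lemme I.1.8]{PS} says that a complex $0\to C_u\to\dots\to C_0$ of finite modules over a noetherian local ring is exact in positive degrees if $\depth C_j\geq j$ for all $j$ and its homology in positive degrees has finite length. If (1) failed, we could take $y$ to be a generic point of the support of $\bigoplus_{j>0}\sTor_j^{\sD}(\sM,\sF_{\bn})$ and contradict this lemma. So (1) holds. For every $y$ as above, the complex is now a resolution, whence
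\[
\depth(\sM\otimes_{\sD}\sF_{\bn})_y\geq\depth\sM_y-u>0.
\]
No such $y$ is an associated point, and the inclusion follows.

For (2), choose proper closed subsets $Z_i\subset X_i$ outside of which $\sE^{(i)}=\sF^{(i)}=\sD^{(i)}$. The map $\epsilon$ is an isomorphism near any closed point $(x_i)$ such that $x_i+n_is^{(i)}\notin Z_i$ for all $i$. By critical density, any given closed point has this property for $\bn\gg0$. Choose one closed point in the closure of each point of the finite set $\Ass\sM$. We see that for $\bn\gg0$, the map $\epsilon$ is an isomorphism at every associated point of its source. Hence it is injective.

For (3), resolve $\sM$ by a complex $\sP_\bullet$ of finite sums of objects $\sD\otimes\sL^{-e}\otimes_kB$. By (1), $\sP_\bullet\otimes_{\sD}\sF_{\bn}$ resolves $\sM\otimes_{\sD}\sF_{\bn}$. By Lemma~\ref{symmetry}(4) and the K\"unneth formula, its terms in degrees at most $\dim Y$ are globally generated and have no higher cohomology for $\bn\gg0$. Dimension shifting finishes the proof.
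\end{proof}

For $\sM\in\mc{C}$, define
\[
\Gamma(\sM)=\bigoplus_{\bn>0}\coH^0(Y,\sM\otimes_{\sD}\sF_{\bn}).
\]
This is a graded right $R\otimes B$-module. An element $z\in R_{\bn'}$ acts in degree $\bn$ through right multiplication by $\phi^{\bn}(z)$, which is a map $\sF_{\bn}\to\sF_{\bn+\bn'}$. By Lemma~\ref{key}, $\Gamma$ takes a short exact sequence to one which is exact in degrees $\bn\gg0$.

\begin{lemma}\label{submodules}
Assume Hypothesis~\ref{small}. Let $\sM\in\mc{C}$, and let $N\subseteq\Gamma(\sM)$ be a graded submodule. There are a subobject $\sM'\subseteq\sM$ and a finitely generated graded submodule $N'\subseteq N$ with $N'_{\bn}=N_{\bn}=\Gamma(\sM')_{\bn}$ for $\bn\gg0$.
\end{lemma}
\begin{proof}
Each $x\in N_{\bn}$ gives a morphism $\epsilon(x):\sE_{\bn}\otimes_kB\to\sM$. Let $\sM'$ be the sum of the images of all these morphisms. Finitely many elements $x_\alpha\in N_{\bn_\alpha}$ suffice to produce $\sM'$. Let $N'$ be the submodule they generate. Apply $\Gamma$ to the surjection $\bigoplus_\alpha\sE_{\bn_\alpha}\otimes_kB\to\sM'$. For $\bn\gg0$ we obtain a surjection
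\[
\bigoplus_\alpha R_{\bn-\bn_\alpha}\otimes B\to\Gamma(\sM')_{\bn}\subseteq\Gamma(\sM)_{\bn},\qquad (z_\alpha)\mapsto\sum x_\alpha z_\alpha.
\]
Thus $\Gamma(\sM')_{\bn}=N'_{\bn}\subseteq N_{\bn}$. Conversely, by the definition of $\sM'$, the image of $N_{\bn}$ in $\Gamma(\sM/\sM')_{\bn}$ is killed by $\epsilon$. This image is zero for $\bn\gg0$ by Lemma~\ref{key}(2), so $N_{\bn}\subseteq\Gamma(\sM')_{\bn}$.
\end{proof}

\begin{proposition}\label{noeth}
Under Hypothesis~\ref{small}, the ring $R\otimes B$ is right noetherian.
\end{proposition}
\begin{proof}
The hypothesis passes to nonempty subfamilies of the $T_i$, so we may induct on $m$, starting from the ring $B$ when $m=0$. By passing to leading terms in the lexicographic order, it is enough to show that every $\mb{N}^m$-graded right ideal $N$ is finitely generated.

Apply Lemma~\ref{submodules} to $N_{>0}\subseteq\Gamma(\sE_{\mathbf 0}\otimes_kB)$. For some $n_0$, finitely many elements of $N$ generate $N_{\bn}$ whenever all $n_i\geq n_0$. The remaining degrees lie in the finitely many slices $n_i=h$ with $0\leq h<n_0$. Such a slice of $N$ is a submodule of a finite free module over $(\bigotimes_{j\neq i}T_j)\otimes B$, so it is finitely generated by induction.
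\end{proof}

\begin{corollary}\label{basic}
Under Hypothesis~\ref{hyp}, $T$ is noetherian, finitely presented, and of GK-dimension $d+1$. For all sufficiently divisible $r$, the ring $T^{(r)}$ is generated in degree $1$.
\end{corollary}
\begin{proof}
Proposition~\ref{noeth} applies to $T$ and to $T^{op}$. A noetherian connected graded algebra is finitely presented \cite[Lemma 7.2]{Ro2}.

For some $e$ there are injections of left modules $\sD\otimes\sL^{-e}\to\sF\to\sD\otimes\sL^e$. So $\sE\sF_n$ lies between two twists of $\sE$, by invertible sheaves numerically equivalent to $\sL^{n-e}$ and $\sL^{n+e}$. By Fujita's theorem and Riemann--Roch, $\dim_kT_n$ is asymptotic to a positive multiple of $n^d$. This gives the GK-dimension.

Choose $h\geq1$ with $\sE\sF_h$ globally generated. Since $\sE\sF_h\sE_h=\sE$, the map $T_h\otimes_k\sE_h\to\sE$ is onto. Applying $\Gamma$ gives $T_hT_n=T_{h+n}$ for all $n\geq n_0$, say. If $r\geq n_0$ is a multiple of $h$, then $T_rT_n=T_{r+n}$ for all $n\geq r$.
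\end{proof}

\section{Noncommutative Proj and the $\chi$ conditions}

We now take $m=1$ and $B=k$, so that $\mc{C}$ is the category of coherent right $\sD$-modules on $X$.

\begin{proposition}\label{proj}
Assume Hypothesis~\ref{hyp}. The functor $\pi\Gamma$ extends to an equivalence from quasi-coherent right $\sD$-modules to $\rQgr T$. It takes $\sE_n$ to $\pi T[-n]$ for every $n\in\mb{Z}$.
\end{proposition}
\begin{proof}
Both categories are locally noetherian, so it suffices to compare noetherian objects. By Lemma~\ref{submodules}, $\Gamma(\sM)$ is finitely generated for $\sM\in\mc{C}$. The functor $\pi\Gamma$ is exact. If $\sM\neq0$, then $\sM\otimes_{\sD}\sF_n$ is nonzero because $\sF_n\sE_n=\sD$, and it is globally generated for $n\gg0$. So $\pi\Gamma$ is faithful and reflects isomorphisms.

The modules $\Gamma(\sE_n)$ and $T[-n]$ agree in large degree. Hence any finitely generated graded module is, in large degree, a quotient of $\Gamma(\sM)$ for a finite sum $\sM$ of modules $\sE_n$. By Lemma~\ref{submodules}, it agrees in large degree with some $\Gamma(\sM/\sM')$.

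Finally, a morphism $\pi\Gamma(\sM_1)\to\pi\Gamma(\sM_2)$ is represented by a homomorphism defined in large degree. By Lemma~\ref{submodules}, its graph agrees in large degree with $\Gamma(\sM')$ for some $\sM'\subseteq\sM_1\oplus\sM_2$. The projection $\sM'\to\sM_1$ is then an isomorphism. So $\sM'$ is the graph of a map inducing the given morphism, and $\pi\Gamma$ is full.
\end{proof}

We use the following criterion of Artin and Zhang \cite[Corollary 3.6, Propositions 3.11 and 7.2]{AZ}. For $i\geq1$, a noetherian connected graded algebra $T$ satisfies right $\chi_i$ if and only if, for every finitely generated graded right module $N$ and all $n\gg0$, the natural map $N_n\to\Hom(\pi T[-n],\pi N)$ is onto and $\Ext^j(\pi T[-n],\pi N)=0$ for $0<j<i$.

\begin{proposition}\label{chi}
Assume Hypothesis~\ref{hyp}. Suppose that $(\sE,\sF)$ is a dual pair and that $\sE$ and $\sF$ are not both locally projective. Put $b=\depth\sF$. Then $T$ satisfies right $\chi_{b-1}$ but not right $\chi_b$.
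\end{proposition}
\begin{proof}
Set $\sQ^0_n=\sE_n^*/\sF_n$ and $\sQ^j_n=\sExt^j_{\sD}(\sE_n,\sD)$ for $j\geq1$. These left modules are supported at $c_n$, and they are twisted translates of $\sQ^j=\sQ^j_0$.

Let $\sM\in\mc{C}$. By critical density, for $n\gg0$ the module $\sM$ is locally projective, possibly zero, near $c_n$. Therefore $\sExt^j_{\sD}(\sE_n,\sM)=\sM\otimes_{\sD}\sQ^j_n$ for $j\geq1$, and there is an exact sequence
\[
0\to\sM\otimes_{\sD}\sF_n\xrightarrow{\ \epsilon\ }\sHom_{\sD}(\sE_n,\sM)\to\sM\otimes_{\sD}\sQ^0_n\to0.
\]
By Lemma~\ref{key}(3), none of these sheaves has higher cohomology for $n\gg0$. Thus the cokernel of $\epsilon:\Gamma(\sM)_n\to\Hom_{\sD}(\sE_n,\sM)$ is $\coH^0(\sM\otimes_{\sD}\sQ^0_n)$. The local-to-global spectral sequence gives
\[
\Ext^j_{\sD}(\sE_n,\sM)=\coH^0(\sM\otimes_{\sD}\sQ^j_n)\qquad(j\geq1).
\]
Under Proposition~\ref{proj}, $\epsilon$ is the natural map in the Artin--Zhang criterion. Since we may take $\sM=\sD$, right $\chi_i$ holds if and only if $\sQ^j=0$ for all $j<i$.

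It remains to show that the least $j$ with $\sQ^j\neq0$ is $b-1$. If $\sQ^0\neq0$, then $\sF$ has nonzero finite colength in the torsion-free sheaf $\sE^*$, and $b=1$. Otherwise $\sF=\sE^*$, so $\sE$ is not projective at $0$. The least $j$ then satisfies $1\leq j\leq\pd\sE\leq d-1$. Dualizing a projective resolution of $\sE$ at $0$ gives an exact sequence of stalks
\[
0\to\sF\to P_0^*\to\dots\to P_j^*\to W\to0
\]
with $\sQ^j\subseteq W$. So $\sF$ is a $(j+1)$st syzygy of a module of depth zero. As $j+1\leq d$, its depth is $j+1$.
\end{proof}

\section{Lattices on products of elliptic curves}

In this section we produce data satisfying Hypothesis~\ref{hyp}, beginning with the variety and the Azumaya algebra.

\begin{lemma}\label{azumaya}
Let $d\geq2$ and let $\ell\neq\operatorname{char}k$ be prime. There are $X,s,\sD,\phi$ as in Hypothesis~\ref{hyp} such that $\dim X=d$, the algebra $\sD$ has rank $\ell^2$, and $\iota^*\sD\cong\sD^{op}$ for some automorphism $\iota$ of $X$.
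\end{lemma}
\begin{proof}
The field $k$ contains $\mb{Z}$ or a polynomial ring $\mb{F}_p[z]$. Choose $d$ non-associate primes in this ring, and let $C_1,\dots,C_d$ be elliptic curves whose $j$-invariants are their reciprocals. Potentially good reduction is an isogeny invariant, and it is equivalent to integrality of the $j$-invariant \cite[Chapter VII]{Sil}. So the $C_i$ are pairwise non-isogenous, and in characteristic $p$ none is isogenous to a curve over $\overline{\mb{F}}_p$. Each $C_i(k)$ has a point $s_i$ of infinite order \cite[Theorem 10.1]{FJ}. Put $X=\prod C_i$ and $s=(s_i)$.

We apply the Mordell--Lang theorem: an irreducible subvariety of $X$ which meets a finitely generated subgroup in a dense set is a translate of an abelian subvariety. In characteristic $0$ this is \cite{Fa}. In characteristic $p$ it holds by \cite{Hr}, because no nonzero isogeny factor of $X$ is defined over $\overline{\mb{F}}_p$. The abelian subvarieties of $X$ are its subproducts, and no proper one contains a nonzero multiple of $s$. So $\mb{Z}s$ is critically dense.

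For $i=1,2$, let $\sP_i$ be the pullback to $X$ of an invertible sheaf of order $\ell$ on $C_i$, and fix a trivialization of $\sP_i^\ell$. Let $\zeta$ be a primitive $\ell$th root of unity. Define
\[
\sD=\bigoplus_{0\leq i,j<\ell}\sP_1^i\otimes\sP_2^j,
\]
with $uv=\zeta vu$ for local sections $u$ of $\sP_1$ and $v$ of $\sP_2$. Locally this is a symbol algebra on two units, so it is Azumaya. There are isomorphisms $\sigma^*\sP_i\cong\sP_i$, and after scaling they respect the trivializations. They give $\sigma^*\sD\cong\sD$, and hence $\phi$. Let $\iota$ be inversion on the first factor. Then $\iota^*\sP_1\cong\sP_1^{-1}$ and $\iota^*\sP_2\cong\sP_2$, so in the same way $\iota^*\sD\cong\sD^{op}$.

Suppose that $D$ is not a division ring. It is then split, as $\ell$ is prime. The Brauer group of a smooth variety embeds in that of its function field, so $\sD\cong\mc{E}nd(\mc{V})$ for a vector bundle $\mc{V}$ of rank $\ell$. Restrict to $C_1\times C_2\times\{0\}$. The subalgebra $\bigoplus\sP_1^i$ defines a connected \'etale cover $C_1'\times C_2$, and $\mc{V}$ is the direct image of an invertible sheaf on this cover. Since $C_1'$ and $C_2$ are not isogenous, that sheaf has the form $\mc{N}_1\boxtimes\mc{N}_2$. On $\{0\}\times C_2$, therefore, $\mc{V}$ restricts to $\mc{N}_2^{\oplus\ell}$ and $\sD$ restricts to a trivial bundle of rank $\ell^2$. But by the definition of $\sD$, the space of sections of this restriction has dimension $\ell$. This is a contradiction.
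\end{proof}

We obtain $\sE$ and $\sF$ from syzygies of a simple module. The rank is then lowered by Serre's device of splitting off a general section.

\begin{proposition}\label{lattices}
Take data as in Lemma~\ref{azumaya}, with $\ell>2^d$.
\begin{enumerate}
\item If $a,b\geq1$ and $a+b\leq d+1$, there is a dual pair $(\sE,\sF)$ satisfying Hypothesis~\ref{hyp} with $\depth\sE=a$ and $\depth\sF=b$.
\item If $0\leq p<d$, there are $\sE,\sF$ satisfying Hypothesis~\ref{hyp} with $\pd\sE=0$ and $\pd\sF=p$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) By a \emph{pair of rank $r$} we mean coherent torsion-free right and left $\sD$-modules $\sE$ and $\sF$, generically of dimension $r$ over $D$, with a bimodule map $\langle\ ,\ \rangle:\sF\otimes_{\sO_X}\sE\to\sD$. We require that on $X\setminus\{0\}$ the modules be locally projective and the pairing perfect.

At a closed point $x$, the completion of $\sD$ is $M_\ell(\widehat{\sO}_x)$. Morita equivalence turns the pair into two $\widehat{\sO}_x$-modules $E^\flat,F^\flat$ of rank $r\ell$, with a bilinear pairing, and it preserves depths. Let $\rho_x$ be the rank of this pairing modulo the maximal ideal. Then $\rho_x=r\ell$ for $x\neq0$. Call $\delta=r\ell-\rho_0$ the \emph{defect}. It is additive in direct sums.

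For $1\leq j\leq d-1$, resolve the simple left $\sD$-module at $0$ by coherent locally projective modules. Pair the $j$th syzygy with its dual. At $0$, the module $F^\flat$ is the sum of a free module and the $j$th syzygy $\Omega^j$ of $k$ in the Koszul complex. This syzygy has depth $j$ and rank $\binom{d-1}{j-1}$. By self-duality of the Koszul complex, its dual is $\Omega^{d+1-j}$. We obtain a pair with
\[
\depth\sF=j,\qquad\depth\sE=d+1-j,\qquad\delta\leq2^{d-1}.
\]
Interchanging left and right in the case $j=1$ gives such a pair for $j=d$. Take the direct sum of the pairs for $j=b$ and $j=d+1-a$. Since $b\leq d+1-a$, it has $\depth\sF=b$ and $\depth\sE=a$. Its defect satisfies $\delta\leq2^d<\ell$.

Suppose that a pair with these properties has rank $r\geq2$. Choose $e$ with $\sF\otimes\sL^e$ globally generated, and let $f$ be a global section. At a closed point $x$, the value of $f$ is an $\ell$-tuple of vectors in $F^\flat\otimes k$. The map $\langle f,-\rangle:\sE\to\sD\otimes\sL^e$ is onto at $x$ exactly when these vectors give independent functionals on $E^\flat\otimes k$. Now $\rho_x\geq r\ell-\delta>\ell$, and the sections for which independence fails have codimension $\rho_x-\ell+1$. This codimension is positive at $x=0$, and it exceeds $d$ at every other point. A dimension count shows that for general $f$ the map $\langle f,-\rangle$ is onto everywhere.

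Replace $\sE$ by the kernel of this map, and $\sF$ by the cokernel of $f:\sD\otimes\sL^{-e}\to\sF$. Locally there is a section $g$ with $\langle f,g\rangle=1$. It splits the old pair as the direct sum of the new pair and the standard pair $(\sD,\sD)$. So the rank drops by one, while the depths and the defect are unchanged.

We eventually reach $r=1$. Then $\rho_x\geq\ell-\delta>0$ for all $x$. The image of the pairing is thus a two-sided ideal with nonzero image in every fiber $M_\ell(k)$, so it equals $\sD$. Choosing dual bases at the generic point embeds $\sE$ and $\sF$ in $D$ so that the pairing is multiplication.

(2) Start with the pair from (1) with $a=1$ and $b=d-p$. Choose $e$ with $\sE\otimes\sL^e$ globally generated. At each closed point $x$, the global sections $g$ for which $\langle-,g\rangle$ vanishes on the fiber have codimension $\ell\rho_x>d$. For general $g$ this happens at no point. The image $\sE'$ of $g:\sD\otimes\sL^{-e}\to\sE$ then satisfies $\sF\sE'=\sD$. The map $g$ is injective because $D$ is a division ring, so $\sE'$ is locally projective. Use $(\sE',\sF)$.
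\end{proof}

\section{Tensor products which are not noetherian}

We now prove two converses to Proposition~\ref{noeth}. The first uses the failure of generic flatness, as in \cite{KRS}.

\begin{proposition}\label{not strong}
Assume Hypothesis~\ref{hyp}. If $p(T)>0$, then $T$ is not strongly right noetherian.
\end{proposition}
\begin{proof}
Let $V=\operatorname{Spec}C$ be a nonempty affine open subset of $X$. If $T$ were strongly right noetherian, every finitely generated right $T\otimes C$-module would be flat over a dense open subset of $V$ \cite[Theorem 0.1]{ASZ}. Consider the cyclic module $CT\subseteq D[t;\phi]$, on which $C$ acts by left multiplication. By global generation, its component of degree $n\gg0$ is $(\sE\sF_n)(V)$. By Lemma~\ref{symmetry}(3), this is not flat at $c_n$. But every dense open subset of $V$ contains $c_n$ for all $n\gg0$.
\end{proof}

The second converse refines the argument with the diagonal in \cite[Theorem 7.3]{Ro2}. We need the following theorem of Auslander \cite[Lemma 3.1]{Au}. Let $M,N$ be nonzero finite modules over a regular local ring which contains a field and has dimension $d>0$. If $M\otimes N$ is torsion-free, then so are $M$ and $N$, and $\pd M+\pd N=\pd(M\otimes N)<d$. By induction, a tensor product of nonzero finite modules has nonzero torsion whenever their projective dimensions add up to at least $d$.

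\begin{proposition}\label{not noeth}
Let $T_1,\dots,T_m$ arise from data satisfying Hypothesis~\ref{hyp} on the same variety $X$ of dimension $d$, with $s^{(i)}=\pm s$ for all $i$. If $\sum p(T_i)\geq d$, then $R=T_1\otimes\dots\otimes T_m$ is not right noetherian.
\end{proposition}
\begin{proof}
Pulling back a set of data by the inversion of $X$ changes the sign of $s^{(i)}$ without changing $T_i$ or $p(T_i)$. So assume that all $s^{(i)}=s$. We use the notation of \S\ref{sec noeth}. Let $S=\bigoplus_nR_{(n,\dots,n)}$ be the Segre product. Every graded right ideal $N$ of $S$ satisfies $NR\cap S=N$, so it suffices to find one which is not finitely generated.

For $n\geq1$, let $\sG_n$ be the external product on $Y=X^m$ of the sheaves $\sE^{(i)}\sF^{(i)}_n$. Then $S_n=\coH^0(Y,\sG_n)$. Let $\Delta\cong X$ be the small diagonal, with ideal sheaf $\mc{I}$. By Lemma~\ref{symmetry}(3), $\sG_n$ is locally free at every point of $\Delta$ other than $0$ and $c_n$. By the same lemma and Auslander's theorem, the sheaf
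\[
\sG_n|_\Delta=\bigotimes_i\sE^{(i)}\sF^{(i)}_n
\]
has nonzero torsion at $c_n$. It therefore has a nonzero global section $\tau_n$ supported at $c_n$.

To lift $\tau_n$ to $S_n$, we claim the following. If a coherent sheaf $\sM$ on $Y$ is locally free outside $\Delta$, then $\coH^j(\sM\otimes\sG_n)=0$ for $j>0$ and $n\gg0$. Choose an exact sequence $0\to\sM'\to\sP\to\sM\to0$ with $\sP$ a finite sum of powers of $\sL$. Then $\sM'$ is also locally free outside $\Delta$. By the K\"unneth formula and Lemma~\ref{key}(3) for the individual factors, $\sP\otimes\sG_n$ has no higher cohomology for $n\gg0$. The kernel $\sTor_1(\sM,\sG_n)$ of $\sM'\otimes\sG_n\to\sP\otimes\sG_n$ is supported on at most two points. Hence $\coH^j(\sM\otimes\sG_n)\cong\coH^{j+1}(\sM'\otimes\sG_n)$ for $j>0$ and $n\gg0$. The claim follows by descending induction on $j$.

Apply the claim to $\mc{I}$. The surjection $\mc{I}\otimes\sG_n\to\mc{I}\sG_n$ has finitely supported kernel, so $\coH^1(\mc{I}\sG_n)=0$ for $n\gg0$. Thus $\tau_n$ lifts to some $x_n\in S_n$.

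Let $N_n\subseteq S_n$ consist of the sections whose restriction to $\Delta$ is torsion. Right multiplication by an element of $S_r$ comes from an $\sO_Y$-linear map $\sG_n\to\sG_{n+r}$. So $N=\bigoplus_{n\geq1}N_n$ is a right ideal, and $x_n\in N_n$. If $0<j<n$, then $\sG_j|_\Delta$ is locally free near $c_n$. Every element of $N_j$, and hence of $N_jS_{n-j}$, therefore restricts to zero on a neighborhood of $c_n$ in $\Delta$. The element $x_n$ does not. So $N$ needs a new generator in every large degree.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{main}]
Take data from Lemma~\ref{azumaya} and Proposition~\ref{lattices}(1), with any ample $\sL$. By Lemma~\ref{symmetry}(1) and Corollary~\ref{basic}, after passing to a Veronese ring we obtain a finitely presented noetherian domain $T$, generated in degree $1$ and of GK-dimension $d+1$. By Lemma~\ref{symmetry}(2), all of our results apply to both $T$ and $T^{op}$, with
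\[
p(T)=d-b,\qquad p(T^{op})=d-a.
\]

Since $a+b\leq d+1<2d$, the modules $\sE$ and $\sF$ are not both locally projective. So (1) follows from Proposition~\ref{chi}.

The right-sided statement in (2) follows from Propositions~\ref{noeth} and \ref{not noeth}. The left-sided one follows by taking opposite rings. Part (3) follows from case (ii) of Proposition~\ref{noeth} and from Proposition~\ref{not strong}.

By Proposition~\ref{proj}, $\rProj T$ is the category of quasi-coherent right $\sD$-modules with distinguished object $\sE$. Likewise $T\Proj$ is the category of quasi-coherent right $\sD^{op}$-modules with distinguished object $\sF$. These categories are equivalent because $\iota^*\sD\cong\sD^{op}$. Their simple objects are supported at closed points. Hence the largest $j$ such that $\Ext^j(\sE,\mc{V})\neq0$ for some simple object $\mc{V}$ is $\pd\sE=d-a$. The corresponding number for $\sF$ is $d-b$. Any equivalence preserves this number, which proves (4).
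\end{proof}

\begin{proof}[Proof of Theorem~\ref{patterns}]
List the inequalities defining $P$, followed by those defining $P'$, as $\sum_iw_{\nu i}m_i<e_\nu$ for $1\leq\nu\leq n$. If the list is empty, take $A_i=k[x]$. Otherwise, choose integers $h_\nu\geq2$ recursively so that, with $d_\nu=h_\nu e_\nu$,
\[
h_\nu>d_1+\dots+d_{\nu-1}.
\]
Choose distinct primes $\ell_\nu>2^{d_\nu}$ different from $\operatorname{char}k$. For each $\nu$, fix data from Lemma~\ref{azumaya} for $(d_\nu,\ell_\nu)$.

If the $\nu$th inequality belongs to $P$, Proposition~\ref{lattices}(2) gives rings $T_{\nu i}$ built on these data with
\[
p(T_{\nu i})=h_\nu w_{\nu i},\qquad p(T_{\nu i}^{op})=0.
\]
If it belongs to $P'$, let the $T_{\nu i}$ be the opposites of such rings. After passing to Veronese rings of a common degree, all the $T_{\nu i}$ are generated in degree $1$. Put $A_i=\bigotimes_\nu T_{\nu i}$.

We check that $A_i$ is a domain. Over an algebraically closed field, the tensor product of any domain with a commutative domain is a domain, by the Nullstellensatz. So each of the $n$ division algebras involved remains a division algebra over the function field of $\prod X_\nu$. Their degrees are pairwise coprime, so their tensor product over that field is a division algebra. The ring $A_i$ embeds in an iterated skew polynomial ring over it.

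Now let $R=\bigotimes_iA_i^{\otimes m_i}$, regarded as a tensor product of rings $T_{\nu i}$. Suppose that $(m_i)\in P$. For each $\nu$, the sum of the numbers $p$ over the factors of dimension $d_\nu$ is at most $h_\nu(e_\nu-1)=d_\nu-h_\nu$. The $d_\nu$ are strictly increasing, so the sum over all factors of dimension at most $d_\nu$ is at most
\[
d_1+\dots+d_{\nu-1}+d_\nu-h_\nu<d_\nu.
\]
Thus $R$ is right noetherian by Proposition~\ref{noeth}.

If $(m_i)\notin P$, some inequality $\nu$ belonging to $P$ fails. By Proposition~\ref{not noeth}, the factor ring $\bigotimes_iT_{\nu i}^{\otimes m_i}$ of $R$ is not right noetherian. The same arguments applied to $R^{op}$ deal with $P'$.

The unit vectors lie in $P\cap P'$, so each $A_i$ is noetherian, and hence finitely presented. For the last assertion, take $q=1$ and use the inequalities $m<r+1$ and $m<l+1$, omitting any with an infinite bound.
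\end{proof}

\begin{remark}
Let $\Sigma,\Sigma'$ be any simplicial complexes with vertex set $\{1,\dots,q\}$. Apply Theorem~\ref{patterns} with one inequality $\sum_{i\in J}m_i<|J|$ for each minimal non-face $J$. Then $\bigotimes_{i\in I}A_i$ is right noetherian exactly when $I\in\Sigma$, and left noetherian exactly when $I\in\Sigma'$. So for tensor products of distinct members of a finite family, the only constraint is that the noetherian property passes to subproducts.
\end{remark}

\begin{remark}
The bound $a+b\leq d+1$ cannot be relaxed for the dual pairs of Proposition~\ref{chi}, since its proof gives $b-1\leq\pd\sE$. The bound places no restriction on the type $(a,b)$, because $d$ may be chosen freely. Our results do not decide whether a noetherian connected graded algebra can satisfy every $\chi_i$ on one side only.
\end{remark}

\begin{thebibliography}{KRS}
\bibitem[ASZ]{ASZ} M. Artin, L. W. Small, and J. J. Zhang, \emph{Generic flatness for strongly Noetherian algebras}, J. Algebra \textbf{221} (1999), 579--610.
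\bibitem[AV]{AV} M. Artin and M. Van den Bergh, \emph{Twisted homogeneous coordinate rings}, J. Algebra \textbf{133} (1990), 249--271.
\bibitem[AZ]{AZ} M. Artin and J. J. Zhang, \emph{Noncommutative projective schemes}, Adv. Math. \textbf{109} (1994), 228--287.
\bibitem[Au]{Au} M. Auslander, \emph{Modules over unramified regular local rings}, Illinois J. Math. \textbf{5} (1961), 631--647.
\bibitem[Ch]{Ch} D. Chan, \emph{Twisted rings and moduli stacks of ``fat'' point modules in non-commutative projective geometry}, arXiv:1010.5316.
\bibitem[Fa]{Fa} G. Faltings, \emph{The general case of S. Lang's conjecture}, Barsotti Symposium in Algebraic Geometry, Academic Press, 1994, 175--182.
\bibitem[FJ]{FJ} G. Frey and M. Jarden, \emph{Approximation theory and the rank of abelian varieties over large algebraic fields}, Proc. London Math. Soc. \textbf{28} (1974), 112--128.
\bibitem[Fu]{Fu} T. Fujita, \emph{Vanishing theorems for semipositive line bundles}, Lecture Notes in Math. 1016, Springer, 1983, 519--528.
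\bibitem[Hr]{Hr} E. Hrushovski, \emph{The Mordell--Lang conjecture for function fields}, J. Amer. Math. Soc. \textbf{9} (1996), 667--690.
\bibitem[KRS]{KRS} D. S. Keeler, D. Rogalski, and J. T. Stafford, \emph{Na\"ive noncommutative blowing up}, Duke Math. J. \textbf{126} (2005), 491--546.
\bibitem[PS]{PS} C. Peskine and L. Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES \textbf{42} (1973), 47--119.
\bibitem[Ro1]{Ro1} D. Rogalski, \emph{Generic noncommutative surfaces}, Adv. Math. \textbf{184} (2004), 289--341.
\bibitem[Ro2]{Ro2} D. Rogalski, \emph{Idealizer rings and noncommutative projective geometry}, J. Algebra \textbf{279} (2004), 791--809; arXiv:math/0305002.
\bibitem[Si1]{Si1} S. J. Sierra, \emph{Geometric idealizer rings}, Trans. Amer. Math. Soc. \textbf{363} (2011), 457--500; arXiv:0809.3971.
\bibitem[Si2]{Si2} S. J. Sierra, \emph{Geometric algebras on projective surfaces}, J. Algebra \textbf{324} (2010), 1687--1730; arXiv:0910.5016.
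\bibitem[Sil]{Sil} J. H. Silverman, \emph{The arithmetic of elliptic curves}, Graduate Texts in Math. 106, Springer, 1986.
\bibitem[SZ]{SZ} J. T. Stafford and J. J. Zhang, \emph{Examples in non-commutative projective geometry}, Math. Proc. Cambridge Philos. Soc. \textbf{116} (1994), 415--433.
\bibitem[VdB]{VdB} M. Van den Bergh, \emph{A translation principle for the four-dimensional Sklyanin algebras}, J. Algebra \textbf{184} (1996), 435--490.
\end{thebibliography}

\end{document}
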